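\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\tree{\omega^{<\omega}}
\def\eps{\varepsilon}
\def\Cdb{\mathbb C}
\def\Ndb{\mathbb N}
\def\Tdb{\mathbb T}
\def\Zdb{\mathbb Z}
\def\Edb{\mathbb E}
\def\cU{\mathcal U}
\def\cT{\mathcal T}
\def\cM{\mathcal M}
\def\re{\operatorname{Re}}

\begin{document}

\title[Banach spaces with maximal regularity]{The structure of Banach spaces with $L^p$-maximal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space with the maximal regularity property either
carries only uniformly continuous semigroups or contains a complemented
copy of $\ell_2$. If it has a Schauder basis, it is isomorphic to an
$\ell_2$-sum of finite-dimensional spaces; this was known for (UMD)
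spaces. We also show that a single unbounded generator with
$L^p$-maximal regularity forces the space to contain an unconditional
basic sequence.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex Banach space, let $-B$ generate a bounded analytic
semigroup on $X$, and let $0<T<\infty$. Consider the Cauchy problem
$$u'(t)+Bu(t)=f(t)\quad(0\le t<T),\qquad u(0)=0.$$
The operator $B$ satisfies {\it maximal regularity} (MR) if, for each
$f\in L^p([0,T);X)$, the mild solution $u$ has its derivative in
$L^p([0,T);X)$. The choices of $T$ and of $p\in(1,\infty)$ are
immaterial \cite{DO}. The following terminology comes from \cite{KL1}.

\begin{Def}
The space $X$ has the {\it maximal regularity property} (MRP) if every
such operator $B$ on $X$ satisfies (MR).
\end{Def}

Br\'ezis asked which spaces have this property (see \cite{COU}). There
are two classical reasons for it to hold. Hilbert spaces have (MRP) by a
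theorem of De Simon \cite{DE}. The space $L^\infty$ has it because all
its $C_0$-semigroups have bounded generators \cite{LO}. A space in which
this happens is said to have the {\it Lotz property}; see \cite{AABB} for
recent work on such spaces.

After the counterexamples of \cite{COU} and \cite{LE}, Kalton and
Lancien \cite{KL1} showed that a space with (MRP) is Hilbertian if it has
an unconditional basis or is a separable Banach lattice (see also
\cite{FA}). In \cite{KL2} they began to study spaces without
unconditional structure. Their main theorem says that a (UMD) space with
(MRP) and a finite-dimensional decomposition is an $\ell_2$-sum of
finite-dimensional spaces. On (UMD) spaces, (MR) is equivalent to an
$R$-boundedness condition by Weis's theorem \cite{W}; outside this class
the equivalence fails \cite{LNVW}.

Here we obtain structure theorems that need no geometric hypothesis. The
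first applies to all Banach spaces, and says that one of the two
classical phenomena is always present: {\it a space with (MRP) either has
the Lotz property or contains a complemented copy of $\ell_2$}
(Theorem \ref{dich}). This answers the question of Br\'ezis for every
space without a complemented copy of $\ell_2$.

The second is that {\it every space with (MRP) and a finite-dimensional
decomposition is isomorphic to an $\ell_2$-sum of finite-dimensional
spaces} (Theorem \ref{fdd}). So the assumptions of (UMD), type,
reflexivity and unconditionality can all be removed from Theorems 3.3
and 3.4 of \cite{KL2}. In particular, no non-reflexive space with a basis
has (MRP).

The last section concerns a single operator. Baillon \cite{BA} proved
that an unbounded generator can have maximal regularity for continuous
functions only if $X$ contains $c_0$. Guerre-Delabri\`ere \cite{GU}
proved the corresponding result for $L^1$ and $\ell_1$. We find an
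analogue for $1<p<\infty$: {\it if some unbounded generator on $X$
satisfies (MR), then $X$ contains an unconditional basic sequence}
(Theorem \ref{single}). Hence there are spaces with a basis on which
{\it no} unbounded generator satisfies (MR).

Two ideas are borrowed from Kalton and Lancien. One is to compare two
generators that differ at a lacunary sequence of scales \cite{KL1}. The
other is to turn an integral inequality into a deterministic one by means
of weakly null trees \cite{KL2}. We carry out the first without a
Schauder decomposition, and the second with the solution operator of the
Cauchy problem in place of martingale transforms. A result in the spirit
of our last section is due to Huang and Zhu \cite{HZ}: in a (UMD) space,
normalized weakly null sequences have unconditional subsequences. Our
proof of reflexivity uses the square variation of Brownian motion; for
the link between variation norms and non-reflexive spaces, compare
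\cite{PX}.

\section{Notation and background}

The circle $\Tdb$ carries its normalized measure, written $|\cdot|$, and
$L_2(X)$ stands for $L_2(\Tdb;X)$. We write $x^*\otimes y$ for the
operator $x\mapsto x^*(x)y$, and $x^*S$ for the composition of a
functional with an operator. The sequence $(\eps_k)$ is a Rademacher
sequence. We abbreviate finite-dimensional decomposition to (FDD).

A closed densely defined operator $A$ will be called {\it admissible} if
there is $M\ge1$ such that, whenever $\re z\ge0$, the operator $z+A$ is
invertible and
\begin{equation}\label{adm}
\|(z+A)^{-1}\|\le\frac{M}{1+|z|},\qquad \|A(z+A)^{-1}\|\le M.
\end{equation}
Equivalently, $A$ is invertible and $-A$ generates a bounded analytic
semigroup. If $B$ is as in the introduction, then $I+B$ is admissible,
and it satisfies (MR) exactly when $B$ does. If $-\Lambda$ generates any
$C_0$-semigroup, then $A=(\lambda+\Lambda)^{1/2}$ is admissible for large
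$\lambda$. It is unbounded if $\Lambda$ is, and $A^{-1}$ is compact if
$\Lambda$ has compact resolvent (see \cite[Chapter 3]{HA}).

Given an admissible $A$, we set, for $s\ge1$, $y\in X$ and $x^*\in X^*$,
$$S_s=s(s+A)^{-1},\qquad W_s=I-S_s=A(s+A)^{-1},$$
$$\rho(y)=\|A^{-1}y\|,\qquad \rho(x^*)=\|x^*A^{-1}\|.$$
The operators $S_s$ and $W_s$ have norm at most $M$, and $W_s\to0$
strongly as $s\to\infty$. Since $S_s=sW_sA^{-1}$,
\begin{equation}\label{basic}
\|W_sA^{-1}\|\le M/s,\qquad \|S_sy\|\le Ms\rho(y),\qquad
\|x^*S_s\|\le Ms\rho(x^*).
\end{equation}
Let $X^\odot$ be the closed subspace of those $x^*\in X^*$ for which
$\|x^*W_s\|\to0$. For fixed $t$ we have $\|W_sS_t\|\to0$, so $X^\odot$
contains every $x^*S_t$. By (\ref{basic}), a bounded $\rho$-null sequence
in $X$ tends to $0$ against each element of $X^\odot$, and a bounded
$\rho$-null sequence in $X^*$ tends to $0$ against each element of $X$.

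We shall use these results of \cite{KL1} (Proposition 2.1, Lemmas 2.2
and 2.3, and Theorem 3.3 there).

\begin{Thm}\label{KL}
{\rm(i)} If $A$ is admissible and satisfies (MR), the Fourier multiplier
$\cM_A$ with symbol $im(im+A)^{-1}$, $m\in\Zdb$, is bounded on $L_2(X)$.

{\rm(ii)} (MRP) passes to complemented subspaces.

{\rm(iii)} If $(P_n)$ are the projections of a Schauder decomposition,
then $\sum 2^nP_n$, with its natural domain, is admissible.

{\rm(iv)} A space with (MRP) and an unconditional basis is isomorphic
to $\ell_2$.
\end{Thm}

Let $\tree$ be the set of finite sequences of positive integers, which we
call nodes. We write $|a|$ for the length of $a$, $(a,n)$ for its
successors, $a|i$ for its initial segment of length $i$, and
$a\preceq b$ if $a$ is an initial segment of $b$. A {\it branch} is a
chain $a_1\prec a_2\prec\cdots$ with $|a_k|=k$. A family $(y_a)$ in $X$,
indexed by the non-empty nodes, is a {\it weakly null tree} if each
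sequence $(y_{(a,n)})_n$ is weakly null. The next theorem combines
\cite[Theorem 4.1]{OS} with the main result of \cite{JZ}.

\begin{Thm}\label{embed}
Let $X$ be separable and reflexive, and let $C\ge1$.

{\rm(i)} If every normalized weakly null tree in $X$ has a branch
$C$-equivalent to the unit vector basis of $\ell_2$, then $X$ embeds into
an $\ell_2$-sum of finite-dimensional spaces.

{\rm(ii)} If every normalized weakly null tree in $X$ has a
$C$-unconditional branch, then $X$ embeds into a reflexive space with an
unconditional basis.
\end{Thm}

The complex case follows from the real one: if $J$ is a real embedding,
then $x\mapsto Jx-iJ(ix)$ is a complex embedding into the
complexification of the target space.

We need a variant of these trees. Let $\cU$ be a free ultrafilter on
$\Ndb$. A set $\cT\subset\tree$ is {\it $\cU$-full} if it contains
$\emptyset$, is closed under initial segments, and
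$\{n:(a,n)\in\cT\}\in\cU$ for all $a\in\cT$. A bounded family $(y_a)$ in
$X$ or in $X^\odot$, indexed by the non-empty nodes of such a set, is a
{\it null tree} if for every $a\in\cT$
$$\lim_{n,\cU}y_{(a,n)}=0\ \text{ weakly}\qquad\text{and}\qquad
\lim_{n,\cU}\rho(y_{(a,n)})=0.$$
To {\it prune} a tree is to pass to a $\cU$-full subset. When $A^{-1}$ is
compact, the second condition follows from the first.

Suppose that every branch of $\cT$ contains a node with a certain
property. We call the minimal non-empty nodes with this property {\it
terminal}, and their proper initial segments {\it inner}. Each successor
in $\cT$ of an inner node is inner or terminal, and there is no infinite
chain of inner nodes. Therefore any map $b\mapsto p_b$ from the terminal
nodes into a compact Hausdorff space extends to the inner nodes by the
recursion
\begin{equation}\label{rec}
p_a=\lim_{n,\cU}p_{(a,n)}.
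\end{equation}

Null trees exist as soon as $A$ is unbounded. Indeed, one can take
$y_{(a,n)}=y_n$ and $x^*_{(a,n)}=x_n^*$ with the following sequences.

\begin{Lem}\label{exist}
Let $A$ be admissible and unbounded. There are a free ultrafilter $\cU$
on $\Ndb$ and bounded sequences $(y_n)$ in $X$ and $(x_n^*)$ in
$X^\odot$, both weakly null and $\rho$-null along $\cU$, with
$\|y_n\|=x_n^*(y_n)=1$.
\end{Lem}

\begin{proof}
We have $\|W_n^2\|\ge1$. Otherwise $S_n(I+W_n)=I-W_n^2$ would be onto,
and $D(A)$ would be all of $X$. Take unit vectors $u_n,u_n^*$ with
$|u_n^*(W_n^2u_n)|>1/2$, and put $v_n=W_nu_n$. For large $t_n$, a
multiple $v_n^*$ of $u_n^*W_nS_{t_n}$ by a scalar of modulus at most $2$
satisfies $v_n^*(v_n)=1$. The sequences $(v_n)$ in $X$ and $(v_n^*)$ in
$X^\odot$ are bounded, and $\rho$-null by (\ref{basic}).

Let $\mathcal V$ be a free ultrafilter on $\Ndb$, and let $\cU$ be the
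ultrafilter on $\Ndb^2$ that computes
$\lim_{m,\mathcal V}\lim_{n,\mathcal V}$. Along $\cU$, the families
$v_m-v_n$ and $v_m^*-v_n^*$ are weakly null and $\rho$-null. For fixed
$m$, both $v_m^*(v_n)$ and $v_n^*(v_m)$ tend to $0$, so
$(v_m^*-v_n^*)(v_m-v_n)\to2$ along $\cU$. Restrict to the pairs where
this number has modulus at least $1$, enumerate them, and normalize.
\end{proof}

\section{The main results}

Our first task is to produce enough generators on a space about which we
know only that it carries an admissible operator. Let
$$\psi(t)=\frac{it}{(1+it)^2},\quad\text{so that}\quad
|\psi(t)|=\frac{|t|}{1+t^2},\quad \re\psi(t)=\frac{2t^2}{(1+t^2)^2}.$$
Consider the following inductive procedure, starting from $c_0=1$. At
step $k\ge1$ we choose an integer $c_k\ge2c_{k-1}$. We are then given a
number $\gamma_k>0$. Finally we choose $x_k^*\in X^\odot$ and $y_k\in X$,
of norm at most $1$, with $\rho(x_k^*)\le\gamma_k$ and
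$\rho(y_k)\le\gamma_k$.

\begin{Prop}\label{mult}
Let $X$ have (MRP) and let $A$ be admissible. The numbers $\gamma_k$ can
be prescribed, as functions of $c_1,\dots,c_k$ and of
$(x_l^*,y_l)_{l<k}$, so that every outcome of the procedure has the
following property. There are functions $\phi_k:\Zdb\to\Cdb$ with
\begin{equation}\label{phi}
|\phi_k(m)-\psi(m/c_k)|\le\tfrac1{20}|\psi(m/c_k)|
\end{equation}
such that the Fourier multiplier $\Phi$ with symbol
$\sum_{k}\phi_k(m)\,x_k^*\otimes y_k$ is bounded on $L_2(X)$.
\end{Prop}

Note that (\ref{phi}) gives $|\phi_k|\le1$, $|\phi_k(c_k)|\ge1/4$ and
$\sup_m\sum_k|\phi_k(m)|<\infty$.

\begin{proof}
Put $\delta=1/(40M)$, $\mu_k=c_k-c_{k-1}$ and
$\delta_k=\delta c_k/\mu_k$, so that $\delta_kM\le1/20$. At step $k$ we
shall fix a number $s_k\ge2^kc_k$ and then $\gamma_k$, both before
$(x_k^*,y_k)$ is chosen. For $j=0,1$ let
$$U_k^j=(I+j\delta_k\,x_k^*\otimes y_k)W_{s_k},\qquad
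G_k^j=I+\sum_{l=1}^k\mu_lU_l^j.$$
We shall show that the $G_k^j$ converge to admissible operators $G^j$,
and obtain $\Phi$ from $\cM_{G^0}-\cM_{G^1}$. We omit $j$ when an
argument applies to both values. Throughout, $\re z\ge0$.

\smallskip
{\it Step 1: a single term.} If $\re\zeta>0$, then
$\re\frac{\zeta}{1+\zeta}>0$ and
$$\zeta+W_s=(1+\zeta)\Big(\frac{\zeta s}{1+\zeta}+A\Big)(s+A)^{-1}.$$
Hence $\zeta+W_s$ is invertible and
$\|W_s(\zeta+W_s)^{-1}\|\le M/|1+\zeta|$. Now
$$\zeta+U_k=\big(I+j\delta_k(x_k^*\otimes y_k)W_{s_k}(\zeta+W_{s_k})^{-1}
\big)(\zeta+W_{s_k}),$$
so a Neumann series shows that $\zeta+U_k$ is invertible, with
$\|U_k(\zeta+U_k)^{-1}\|\le2M/|1+\zeta|$. Write $w=z+c_{k-1}$ and
$$\Delta_k(z)=(w+\mu_kU_k)^{-1}-w^{-1}=-w^{-1}U_k(w/\mu_k+U_k)^{-1}.$$
Since $|z+c|\ge(|z|+c)/\sqrt2$ for $c>0$, we get
\begin{equation}\label{tele}
\|\Delta_k(z)\|\le\frac{2M\mu_k}{|z+c_{k-1}|\,|z+c_k|}\le
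4M\Big(\frac1{|z|+c_{k-1}}-\frac1{|z|+c_k}\Big).
\end{equation}
In particular, $\|(w+\mu_kU_k)^{-1}\|\le7M/(1+|z|)$.

\smallskip
{\it Step 2: the sum.} We arrange by induction that
$R_k(z)=(z+G_k)^{-1}$ exists and that
\begin{equation}\label{ind}
\|R_k(z)-R_{k-1}(z)-\Delta_k(z)\|\le2^{-k}(1+|z|)^{-3}.
\end{equation}
Here $R_0(z)=(1+z)^{-1}$. The right side of (\ref{tele}) telescopes, so
these inequalities imply $\|R_k(z)\|\le7M/(1+|z|)$.

Assume that steps $1,\dots,k-1$ are done and that $c_k$ has been chosen.
Let
$$K=c_{k-1}I-G_{k-1}=\sum_{l<k}\mu_l
\big(S_{s_l}-j\delta_l(x_l^*\otimes y_l)W_{s_l}\big).$$
As $x_l^*\in X^\odot$, both $\|W_sK\|$ and $\|KW_s\|$ tend to $0$. Given
$\eta>0$, take $s_k\ge2^kc_k$ so that they are at most $\eta$ at $s=s_k$,
for both values of $j$. By (\ref{basic}),
$\|Ky_k\|\le\eta+\|K\|Ms_k\gamma_k$. So if $\gamma_k$ is small enough,
$$\|U_kK\|\le3\eta,\qquad\|KU_k\|\le3\eta.$$
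Write $V=\mu_kU_k$, $R=R_{k-1}(z)=(w-K)^{-1}$ and $Q=R+\Delta_k(z)$. We
have $z+G_k=w-K+V$ and $R-w^{-1}=w^{-1}KR=w^{-1}RK$. Therefore
\begin{align*}
(z+G_k)Q&=I+w^{-1}\big(VKR+KV(w+V)^{-1}\big),\\
Q(z+G_k)&=I+w^{-1}\big(RKV+(w+V)^{-1}VK\big).
\end{align*}
Both error terms have norm at most $60M\mu_k\eta(1+|z|)^{-2}$, while
$\|Q\|\le7M/(1+|z|)$. If $\eta$ is small enough in terms of $M$, $k$ and
$\mu_k$, it follows that $z+G_k$ is invertible and (\ref{ind}) holds.

By (\ref{tele}) and (\ref{ind}), $R_k(z)$ converges in norm to an
operator $R_\infty(z)$ of norm at most $7M/(1+|z|)$, and $R_\infty$
satisfies the resolvent identity. For $x\in D(A)$ we have
$\mu_k\|U_kx\|\le2M\mu_k\|Ax\|/s_k\le 2M2^{-k}\|Ax\|$. Thus $G_kx$
converges to some $x'$, and $x=R_\infty(0)x'$. So $R_\infty(0)$ has dense
range. By the resolvent identity, $tR_\infty(t)\to I$ strongly as
$t\to+\infty$, and hence $R_\infty(0)$ is injective. Consequently
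$R_\infty(z)=(z+G)^{-1}$ for an admissible operator $G$.

\smallskip
{\it Step 3: the difference.} Fix $k$, and write $W=W_{s_k}$,
$S=S_{s_k}$ and
$$v_k^*=x_k^*W,\qquad\sigma_k=\delta v_k^*(y_k),\qquad
|\sigma_k|\le1/40.$$
Then $\mu_kU_k^1=\mu_kW+\delta c_k\,v_k^*\otimes y_k$, so
$$\Delta_k^0(z)-\Delta_k^1(z)=\delta c_k\,(w+\mu_kW)^{-1}
(v_k^*\otimes y_k)(w+\mu_kU_k^1)^{-1}.$$
From $W=I-S$ we obtain
\begin{align*}
(w+\mu_kW)^{-1}y_k&=\frac{y_k+\mu_k(w+\mu_kW)^{-1}Sy_k}{z+c_k},\\
v_k^*(w+\mu_kU_k^1)^{-1}&=
\frac{v_k^*+\mu_kv_k^*S(w+\mu_kU_k^1)^{-1}}{z+c_k+\sigma_kc_k}.
\end{align*}
Both denominators have modulus at least $(1+|z|)/2$. By (\ref{basic}),
the norms of $Sy_k$, $x_k^*S$ and $v_k^*S$ are at most
$M^2s_k\gamma_k$. After decreasing $\gamma_k$ we therefore have
$\|x_k^*-v_k^*\|\le2^{-k}$ and
\begin{equation}\label{diff}
\Big\|\Delta_k^0(z)-\Delta_k^1(z)-
\frac{\delta c_k\,v_k^*\otimes y_k}{(z+c_k)(z+c_k+\sigma_kc_k)}\Big\|
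\le\frac{2^{-k}}{(1+|z|)^3}.
\end{equation}
This completes the prescription of $\gamma_k$. Define
$$\phi_k(m)=\frac{it}{(1+it)(1+it+\sigma_k)},\qquad t=m/c_k.$$
Then (\ref{phi}) holds. By (\ref{ind}) and (\ref{diff}),
$$im(im+G^0)^{-1}-im(im+G^1)^{-1}=
\delta\sum_k\phi_k(m)\,v_k^*\otimes y_k+E(m),$$
where $\|E(m)\|\le3(1+|m|)^{-2}$. The left side is a bounded multiplier
by (MRP) and Theorem \ref{KL}(i). So is $E$, being absolutely summable.
Finally, by Parseval's identity the multiplier
$\phi_k(m)(x_k^*-v_k^*)\otimes y_k$ has norm at most $2^{-k}$. Hence
$\Phi$ is bounded.
\end{proof}

The following general theorem is the basis of all the results in this
section.

\begin{Thm}\label{branch}
Let $X$ have (MRP) and let $A$ be admissible. Let $(y_a)$ in $X$ and
$(x_a^*)$ in $X^\odot$ be null trees on the same $\cU$-full set, with
$\|y_a\|=x_a^*(y_a)=1$. Then there is a branch $\beta$ such that
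$(y_a)_{a\in\beta}$ is equivalent to the unit vector basis of $\ell_2$
and spans a complemented subspace of $X$.
\end{Thm}

\begin{proof}
The main point is the next lemma.

\begin{Lem}\label{key}
For any null trees $(y_a)$ in $X$ and $(x_a^*)$ in $X^\odot$ on a
$\cU$-full set, there are a branch $\beta$ and a constant $C$ such that
$$\sum_{a\in\beta}|x_a^*(x)\,x^*(y_a)|\le C\|x\|\,\|x^*\|
\qquad(x\in X,\ x^*\in X^*).$$
\end{Lem}

\begin{proof}
We may suppose that both trees lie in the unit balls. Assume that the
lemma fails. We shall run the procedure of Proposition \ref{mult} in such
a way that $\Phi$ is unbounded.

We start with an observation. For a measurable set $\Omega\subset\Tdb$
and an integer $c$, let $\Omega(c)=\{t\in\Omega:\cos ct>0\}$. For each
fixed $l\in\Zdb$, the Fourier coefficients
$\widehat{1_{\Omega(c)}}(\pm c+l)$ tend to
$\pi^{-1}\widehat{1_\Omega}(l)$ as $c\to\infty$. Since $\re\psi\ge0$,
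$\psi(\pm1)=1/2$ and $\pi^2<10$, it follows that for all large $c$
\begin{equation}\label{osc}
\sum_m\re\psi(m/c)\,|\widehat{1_{\Omega(c)}}(m)|^2\ge|\Omega|/10.
\end{equation}

The steps of the procedure are grouped in rounds, each with finitely many
steps. Suppose that $k_0$ steps were made before round $r$, and put
$C=20(r+k_0+9)$. By assumption, every branch contains a node $b$ for
which there are $\xi_b\in B_X$ and $\xi_b^*\in B_{X^*}$ with
\begin{equation}\label{bad}
\sum_{\emptyset\ne e\preceq b}|x_e^*(\xi_b)\,\xi_b^*(y_e)|>C.
\end{equation}
This defines the terminal and inner nodes of the round. Use (\ref{rec})
and the weak$^*$ topologies to define $\xi_a\in B_{X^{**}}$ and
$\xi_a^*\in B_{X^*}$ at the inner nodes. Let
$$g(e)=\xi_e(x_e^*)\,\xi_e^*(y_e)\quad(e\ne\emptyset),\qquad
h(a)=\lim_{n,\cU}|g((a,n))|\quad(a\text{ inner}).$$

We now select a binary tree of nodes $a$, together with sets
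$\Omega_a\subset\Tdb$, starting from the root with
$\Omega_\emptyset=\Tdb$. At step $k$, take a selected inner node $a=a_k$
whose successors have not yet been selected. Choose $c_k\ge2c_{k-1}$ so
that (\ref{osc}) holds for $\Omega_a$. This determines $\gamma_k$. Select
a successor $a^+$ of $a$ such that:
\begin{enumerate}
\item[(a)] $\rho(x^*_{a^+})$ and $\rho(y_{a^+})$ are at most $\gamma_k$;
\item[(b)] $|\xi_e(x^*_{a^+})|$ and $|\xi_e^*(y_{a^+})|$ are at most
$2^{-k}$, for all the pairs $(\xi_e,\xi_e^*)$ attached to nodes selected
so far, in this round or an earlier one;
\item[(c)] $|(\xi_{a^+}-\xi_a)(x_e^*)|$ and
$|(\xi^*_{a^+}-\xi_a^*)(y_e)|$ are at most $2^{-k}$, for all
$e\ne\emptyset$ selected so far in this round;
\item[(d)] $\big||g(a^+)|-h(a)\big|\le2^{-k}$.
\end{enumerate}
Each condition holds for $\cU$-almost all successors. Next select a
different successor $a^-$ satisfying (c) and (d), with $a^+$ now counted
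among the selected nodes. Put $\Omega_{a^+}=\Omega_a(c_k)$ and
$\Omega_{a^-}=\Omega_a\setminus\Omega_{a^+}$. The pair chosen at step $k$
of the procedure is
$$(x_k^*,y_k)=(\theta_kx^*_{a^+},\,y_{a^+}),\qquad\text{where }
|\theta_k|=1\text{ and }\theta_kg(a^+)\ge0.$$
By K\"onig's lemma the round ends after finitely many steps. The sets
$\Omega_b$, for the selected terminal nodes $b$, then partition $\Tdb$.
Let $f_r=\xi_b$ and $f_r^*=\xi_b^*$ on $\Omega_b$. These are simple
functions with values in $B_X$ and $B_{X^*}$.

When all rounds are done, Proposition \ref{mult} gives a bounded operator
$\Phi$. Fix $r$, and put $u_k(t)=x_k^*(f_r(t))$ and
$v_k(t)=f_r^*(t)(y_k)$. Then
$$\int_\Tdb\langle\Phi f_r,f_r^*\rangle=\sum_kI_k,\qquad
I_k=\sum_m\phi_k(m)\,\hat u_k(m)\,\hat v_k(-m).$$
The double series converges absolutely, because $f_r$ and $f_r^*$ have
finite-dimensional ranges and $\sup_m\sum_k|\phi_k(m)|<\infty$. We have
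$|I_k|\le\|u_k\|_2\|v_k\|_2\le1$. So the earlier rounds contribute at
most $k_0$ in modulus. By (b), the later rounds contribute at most $1$.

Let $k$ be a step of round $r$ and let $a=a_k$. Take $t\in\Omega_b$ with
$b$ terminal. The node $b$ extends exactly one leaf $e$ of the binary
tree as it stood after step $k$. By (c) at the later steps,
$|(\xi_b-\xi_e)(x^*_{a^+})|\le2^{-k}$. Now $e=a^+$ exactly when
$t\in\Omega_{a^+}$. In all other cases
$|\xi_e(x^*_{a^+})|\le2\cdot2^{-k}$, by (b) and, if $e=a^-$, by (c). The
same reasoning applies to $\xi_b^*$. Thus
\begin{align*}
\|u_k-\theta_k\xi_{a^+}(x^*_{a^+})1_{\Omega_{a^+}}\|_\infty
&\le3\cdot2^{-k},\\
\|v_k-\xi^*_{a^+}(y_{a^+})1_{\Omega_{a^+}}\|_\infty&\le3\cdot2^{-k}.
\end{align*}
By (\ref{phi}), $\re\phi_k(m)\ge\re\psi(m/c_k)-1/40$. Using (\ref{osc})
and (d), we deduce that
\begin{align*}
\re I_k&\ge|g(a^+)|\sum_m\re\phi_k(m)\,
|\widehat{1_{\Omega_{a^+}}}(m)|^2-6\cdot2^{-k}\\
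&\ge\tfrac1{20}h(a)|\Omega_a|-7\cdot2^{-k}.
\end{align*}

Finally, let $b$ be a selected terminal node. If $e\preceq b$ was
selected at step $k$ as a successor of $a$, then (c) and (d) give
$$|x_e^*(\xi_b)\,\xi_b^*(y_e)|\le|g(e)|+2\cdot2^{-k}\le
h(a)+3\cdot2^{-k}.$$
With (\ref{bad}) this yields $\sum_{a\prec b}h(a)\ge C-3$. Summing over
the steps of round $r$, we get
$$\sum_kh(a_k)|\Omega_{a_k}|=\sum_b|\Omega_b|\sum_{a\prec b}h(a)\ge C-3.$$
Altogether $\|\Phi\|\ge(C-3)/20-7-k_0-1>r$. Since $r$ is arbitrary, this
is a contradiction.
\end{proof}

We return to the theorem. Let $L=\sup_a\|x_a^*\|\ge1$ and
$\eta=1/(4L)$. Prune the trees so that on every branch, whose terms we
denote by $(x_k^*,y_k)_{k\ge1}$,
$$|x_k^*(y_l)|\le\eta2^{-k-l}\quad(k\ne l),\qquad
\rho(x_k^*)\le2^{-k}.$$
Then take the branch given by Lemma \ref{key}, and let $Y$ be the closed
span of $(y_k)$. If $\sup_k|\theta_k|\le1$, the partial sums of
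$$P_\theta x=\sum_k\theta_kx_k^*(x)y_k$$
have norm at most $C\|x\|$. The series converges for $x\in D(A)$, since
$|x_k^*(x)|\le2^{-k}\|Ax\|$. So it converges for all $x$, and
$P_\theta:X\to Y$ has norm at most $C$.

For a finite sum $x=\sum\alpha_ky_k$ we have
$|x_k^*(x)-\alpha_k|\le\eta2^{-k}\max_l|\alpha_l|$. Hence
$\max_l|\alpha_l|\le2L\|x\|$, and
$$\Big\|P_\theta x-\sum_k\theta_k\alpha_ky_k\Big\|\le\tfrac12\|x\|.$$
This shows that $(y_k)$ is an unconditional basis of $Y$. It also shows
that the operator $P$ obtained by taking all $\theta_k=1$ restricts to an
invertible operator on $Y$. Thus $(P|_Y)^{-1}P$ is a projection onto $Y$.
By Theorem \ref{KL}(ii) and (iv), $Y$ is isomorphic to $\ell_2$. Every
normalized unconditional basis of $\ell_2$ is equivalent to the unit
vector basis, so the proof is complete.
\end{proof}

Our first application is the dichotomy.

\begin{Thm}\label{dich}
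Let $X$ be a Banach space with (MRP). Then exactly one of the following
holds:

{\rm(i)} every $C_0$-semigroup on $X$ has a bounded generator;

{\rm(ii)} $X$ contains a complemented subspace isomorphic to $\ell_2$.
\end{Thm}

\begin{proof}
If (i) fails, then $X$ carries an unbounded admissible operator. Lemma
\ref{exist} and Theorem \ref{branch} give (ii). Conversely, if (ii)
holds, an unbounded diagonal generator on $\ell_2$, extended by $0$ on a
complement, shows that (i) fails.
\end{proof}

Since (i) implies (MRP), {\it a space without a complemented copy of
$\ell_2$ has (MRP) if and only if it has the Lotz property.} This covers,
for example, all spaces with the Dunford--Pettis property and all
indecomposable spaces.

We turn next to duality.

\begin{Thm}\label{refl}
Let $X$ have (MRP). Then the adjoint of every $C_0$-semigroup on $X$ is
strongly continuous. If some $C_0$-semigroup on $X$ has a generator with
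compact resolvent, then $X$ is reflexive.
\end{Thm}

\begin{proof}
Both claims are clear for a bounded generator. So let $-\Lambda$ be an
unbounded generator, and let $A=(\lambda+\Lambda)^{1/2}$. We need two
lemmas about $A$.

\begin{Lem}\label{rad}
Every bounded $\rho$-null sequence in $X$ or in $X^\odot$ has a
subsequence $(z_k)$ such that, for some $C$ and all finitely non-zero
scalar sequences $(\alpha_k)$,
\begin{equation}\label{up}
\Edb\Big\|\sum_k\eps_k\alpha_kz_k\Big\|^2\le C^2\sum_k|\alpha_k|^2.
\end{equation}
\end{Lem}

\begin{proof}
We may suppose that the sequence lies in the unit ball. By Theorem
\ref{dich}, the space $\tilde X=X\oplus_2\ell_2$ is isomorphic to $X$, so
it has (MRP). We apply Proposition \ref{mult} on $\tilde X$ to the
operator $A\oplus D$, where $De_n=ne_n$, with $c_k=2^k$. Note that
$\rho(e_n)=\rho(e_n^*)=1/n$.

For a sequence in $X$, choose the pairs $(e^*_{n_k},z_k)$, with $n_k$
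increasing and $z_k$ far enough along the sequence. Then $\Phi$ maps
$\sum\alpha_ke^{i2^kt}e_{n_k}$ to
$\sum\phi_k(2^k)\alpha_ke^{i2^kt}z_k$. Since $|\phi_k(2^k)|\ge1/4$,
$$\Big\|\sum_k\alpha_ke^{i2^kt}z_k\Big\|_{L_2(X)}\le
4\|\Phi\|\Big(\sum_k|\alpha_k|^2\Big)^{1/2}.$$

For a sequence in $X^\odot$, choose the pairs $(z_k,e_{n_k})$. Then
$\Phi$ takes its values in $L_2(\ell_2)$, and Parseval's identity gives
$\sum_k|z_k(\hat f(2^k))|^2\le16\|\Phi\|^2\|f\|^2$ for $f\in L_2(X)$. As
$L_2(X)$ norms $L_2(X^*)$, we get the same bound as before for
$\sum\alpha_ke^{-i2^kt}z_k$ in $L_2(X^*)$.

In either case, replace $\alpha_k$ by $\eps_k\alpha_k$, take
expectations, and use the contraction principle for each fixed $t$.
\end{proof}

\begin{Lem}\label{james}
Let $(E,E')$ be $(X,X^\odot)$ or $(X^\odot,X)$. There are no bounded
sequences $(y_n)$ in $E$ and $(z_m)$ in $E'$ such that $(y_n)$ is
$\rho$-null, $(z_m)$ is $\rho$-Cauchy, and
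$\lim_m\langle y_n,z_m\rangle=1$ for every $n$.
\end{Lem}

\begin{proof}
Suppose that there are. We have $\lim_n\langle y_n,z_m\rangle=0$ for
every $m$. Extracting terms in the order $z_1,y_1,z_2,y_2,\dots$, we may
assume that
\begin{equation}\label{tri}
|\langle y_n,z_m\rangle-1_{\{n<m\}}|\le2^{-\max(n,m)}.
\end{equation}
This persists when we pass to the same subsequence in both sequences. So
we may assume that $(y_n)$ satisfies (\ref{up}). By Ramsey's theorem, as
in \cite{BS}, we may also assume that for every finite real sequence $b$
the limit
$$\nu(b)=\lim\Big\|\sum_lb_l(z_{q_l}-z_{p_l})\Big\|$$
exists as $p_1\to\infty$ with $p_1<q_1<p_2<q_2<\cdots$.

Replacing a coordinate of $b$ by $0$ does not increase $\nu(b)$. To see
this, leave a long gap for the corresponding pair and average over its
positions $(p,p+1),\dots,(q-1,q)$ in the gap; the average of these
differences is $(z_q-z_p)/(q-p)$. Consequently
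$\nu(b)\le2\nu((\pm b_l)_l)$ for every choice of signs. The sequence
$(z_{2l}-z_{2l-1})$ is $\rho$-null, so it has a subsequence satisfying
(\ref{up}). Taking the same constant $C$ in both instances of (\ref{up}),
we conclude that
\begin{equation}\label{nu}
\nu(b)\le2C\Big(\sum_lb_l^2\Big)^{1/2}.
\end{equation}

Fix $N$. For real $\alpha_1,\dots,\alpha_N$ put
$\tau_j=\alpha_1+\cdots+\alpha_j$, with $\tau_0=0$, and
$$V(\alpha)=\max_{0\le j_0<\cdots<j_r\le N}
\Big(\sum_{l=1}^r|\tau_{j_l}-\tau_{j_{l-1}}|^2\Big)^{1/2}.$$
Let $y=\sum_{i=1}^N\alpha_iy_{p+i}$. By (\ref{tri}),
$\langle y,z_{p+j+1}\rangle$ differs from $\tau_j$ by at most
$2^{-p}\sum|\alpha_i|$. If $p$ is large in terms of $N$, then (\ref{nu})
holds with $3C$ in place of $2C$ for any $N$ or fewer successive pairs of
vectors $z_m$ with $m>p$. We apply this to the odd and to the even values
of $l$ separately, and obtain by duality
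$$V(\alpha)\le6C\|y\|+4\sqrt N\,2^{-p}\sum_i|\alpha_i|.$$

Now let $\alpha_i$ be the increment of a standard Brownian motion over
$[(i-1)/N,i/N]$. By symmetry and (\ref{up}), $\Edb\|y\|^2\le C^2$.
Letting $p\to\infty$ gives $\Edb V(\alpha)^2\le36C^4$ for all $N$. Let
$N$ run through the powers of $2$. By monotone convergence and continuity
of the paths, the supremum over all partitions of $[0,1]$ of the sum of
the squared Brownian increments is almost surely finite. But this
supremum is almost surely infinite, by a classical theorem of L\'evy
(see \cite{TA}).
\end{proof}

We now show that $X^\odot=X^*$. If $x^*\notin X^\odot$, there are
$s_n\to\infty$ and a bounded sequence $(u_n)$ such that
$y_n=W_{s_n}u_n$ satisfies $x^*(y_n)=1$. By (\ref{basic}), $(y_n)$ is
$\rho$-null and the functionals $z_m=x^*S_m\in X^\odot$ form a
$\rho$-Cauchy sequence. Also $z_m(y_n)\to1$ as $m\to\infty$. This
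contradicts Lemma \ref{james}. Hence every $x^*\in X^*$ is the norm limit
of the functionals $x^*S_s^2$, which belong to $D(\Lambda^*)$. So
$\Lambda^*$ is densely defined, and the adjoint semigroup is strongly
continuous.

Suppose finally that $A^{-1}$ is compact and that
$x^{**}\in X^{**}\setminus X$. The vectors $z_m=S_m^{**}x^{**}$ lie in
$X$ and form a bounded $\rho$-Cauchy sequence. Since $X^\odot=X^*$, they
converge weak$^*$ to $x^{**}$. The norms
$\|W_n^{**}x^{**}\|=\|x^{**}-z_n\|$ are bounded away from $0$. So there
is a bounded sequence $(u_n^*)$ such that $y_n=u_n^*W_n$ satisfies
$x^{**}(y_n)=1$. This sequence is $\rho$-null in $X^\odot$, and again
Lemma \ref{james} is contradicted.
\end{proof}

We can now describe the spaces with (MRP) that have a basis.

\begin{Thm}\label{fdd}
Let $X$ be a Banach space with (MRP).

{\rm(i)} If some $C_0$-semigroup on $X$ has a generator with compact
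resolvent, then $X$ embeds into an $\ell_2$-sum of finite-dimensional
spaces.

{\rm(ii)} If $X$ has an (FDD) $(E_n)$, then there is a blocking $(F_n)$
of $(E_n)$ such that $X=(\sum_{n}\oplus F_n)_{\ell_2}$, with an
equivalent norm.
\end{Thm}

\begin{proof}
(i) There is an admissible $A$ with $A^{-1}$ compact. The space $X$ is
separable, because $A^{-1}$ has dense range, and it is reflexive by
Theorem \ref{refl}.

Let $(y_a)$ be a normalized weakly null tree and let $\cU$ be any free
ultrafilter. Choose unit functionals $z_a^*$ with $z_a^*(y_a)=1$, and put
$$x^*_{(a,n)}=z^*_{(a,n)}-\lim_{m,\cU}z^*_{(a,m)},$$
the limit being taken in the weak topology. Then
$\lim_nx^*_{(a,n)}(y_{(a,n)})=1$. After pruning and rescaling we have two
null trees with $x_a^*(y_a)=1$; recall that $X^\odot=X^*$. By Theorem
\ref{branch}, some branch of $(y_a)$ is equivalent to the unit vector
basis of $\ell_2$.

The constant of equivalence can be chosen independently of the tree, by a
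standard argument. Suppose that for each $j$ there is a normalized weakly
null tree $(y_a^j)$ with no branch $j$-equivalent to that basis.
Partition $\Ndb$ into infinite sets $N_j$. For $a=(n_1,\dots,n_k)$ with
$k\in N_j$, let $y_a=y^j_{a'}$, where $a'=(n_i)_{i\in N_j,\,i\le k}$.
This is a normalized weakly null tree. For every $j$, each of its
branches contains a branch of $(y_a^j)$ as a subsequence, which
contradicts the preceding paragraph. Theorem \ref{embed}(i) now applies.

(ii) Let $(P_n)$ be the projections of the (FDD). The admissible operator
$\sum2^nP_n$ has the compact inverse $\sum2^{-n}P_n$. By (i), $X$ is
reflexive and there is an embedding $J$ of $X$ into an $\ell_2$-sum of
finite-dimensional spaces $H_n$.

We finish with the blocking and duality argument of \cite{KL2}. The
decomposition $(E_n)$ is shrinking. So by \cite[Proposition 1.g.4]{LT}
there are blockings $(E_n')$ of $(E_n)$ and $(H_n')$ of $(H_n)$ such
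that, for $x\in E_n'$, the vector $Jx$ is within $2^{-n}\|x\|$ of
$H'_{n-1}\oplus H_n'$. If $(x_k)$ are successive blocks of $(E_n')$, then
up to errors $O(2^{-k}\|x_k\|)$ the vectors $Jx_{2k}$ are disjointly
supported, and so are the vectors $Jx_{2k-1}$. Hence there is a constant
$C$ such that, for all such blocks,
\begin{equation}\label{upper}
\Big\|\sum_kx_k\Big\|\le C\Big(\sum_k\|x_k\|^2\Big)^{1/2}.
\end{equation}
As $X$ is reflexive, $X^*$ has (MRP), since (MR) passes to adjoints by
reversing time. We apply the same reasoning to the dual (FDD) of
$(E_n')$. This gives a blocking $(F_n)$ of $(E_n')$ such that
(\ref{upper}) holds both for $(F_n)$ and for its dual decomposition.

Let $Q_n$ be the projections onto $F_n$, and let $C'=\sup_n\|Q_n\|$.
Given finitely many $x_n\in F_n$, choose $x_n^*$ with
$\|x_n^*\|=\|x_n\|$ and $x_n^*(x_n)=\|x_n\|^2$. Then
$$\sum_n\|x_n\|^2=\Big\langle\sum_nx_n,\sum_nx_n^*Q_n\Big\rangle\le
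CC'\Big\|\sum_nx_n\Big\|\Big(\sum_n\|x_n\|^2\Big)^{1/2}.$$
This is the reverse of (\ref{upper}).
\end{proof}

{\it Remark.} The condition in (ii) is not sufficient for (MRP): the
space $(\sum_n\oplus\,\ell_1^n)_{\ell_2}$ fails (MRP) by Theorem
\ref{KL}(iv). It is asked in \cite{KL1} whether a space with a basis and
(MRP) must be Hilbertian. We do not decide this here. Theorem \ref{fdd}
shows that only $\ell_2$-sums of finite-dimensional spaces need to be
considered.

\section{On spaces carrying an unbounded operator with (MR)}

We now drop (MRP), and ask what is needed for just one unbounded
generator to satisfy (MR).

\begin{Thm}\label{single}
Let $-B$ generate a bounded analytic semigroup on a Banach space $X$.
Suppose that $B$ is unbounded and satisfies (MR). Then $X$ contains an
unconditional basic sequence. If in addition $X$ is reflexive and $B$ has
compact resolvent, then $X$ embeds into a reflexive space with an
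unconditional basis.
\end{Thm}

\begin{proof}
Let $A=I+B$, $\cM=\cM_A$ and $\kappa=\|\cM\|$. By Lemma \ref{exist} and
Theorem \ref{embed}(ii), both assertions follow from the next
proposition. For the second one, recall that $X$ is separable and that
bounded weakly null trees are null trees when $A^{-1}$ is compact.

\begin{Prop}
Let $C>\kappa$. Every normalized null tree in $X$ has a branch $(y_k)$
such that
$$\Big\|\sum_k\theta_k\alpha_ky_k\Big\|\le C\Big\|\sum_k\alpha_ky_k\Big\|$$
for all finitely non-zero scalar sequences $(\alpha_k)$ and all
$\theta_k\in\{0,1\}$.
\end{Prop}

\begin{proof}
Suppose not, and let $\eta>0$. By Mazur's construction we can prune the
tree so that every branch is a basic sequence with constant at most $2$.
Every branch contains a node $b$ for which there are scalars
$\alpha_i^b$ and $\theta_i^b\in\{0,1\}$, $1\le i\le|b|$, with
$$\Big\|\sum_i\alpha_i^by_{b|i}\Big\|=1,\qquad
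\Big\|\sum_i\theta_i^b\alpha_i^by_{b|i}\Big\|>C.$$
This defines terminal and inner nodes. Note that $|\alpha_i^b|\le4$. Put
$\alpha_i^b=\theta_i^b=0$ for $i>|b|$, and define $\alpha_i^a$ and
$\theta_i^a$ at the inner nodes by (\ref{rec}).

At each inner node $a$, keep only the successors $(a,n)$ for which
$$\theta_i^{(a,n)}=\theta_i^a,\qquad
|\alpha_i^{(a,n)}-\alpha_i^a|\le\eta2^{-i}2^{-|a|-1}
\qquad(i\le|a|+1).$$
These are $\cU$-almost all the successors. Write
$\alpha(a)=\alpha^a_{|a|+1}$ and $\theta(a)=\theta^a_{|a|+1}$. If $b$ is
a remaining terminal node, $1\le i\le|b|$ and $a=b|(i-1)$, then
$\theta_i^b=\theta(a)$ and $|\alpha_i^b-\alpha(a)|\le\eta2^{-i}$. Hence
\begin{equation}\label{pred}
\begin{split}
\Big\|\sum_{a\prec b}\alpha(a)\,y_{b|(|a|+1)}\Big\|&\le1+\eta,\\
\Big\|\sum_{a\prec b}\theta(a)\alpha(a)\,y_{b|(|a|+1)}\Big\|&\ge C-\eta.
\end{split}
\end{equation}

Fix numbers $\eta_a>0$ with $\sum_a\eta_a\le\eta$. We claim that for any
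inner node $a$ and any measurable $\Omega_a\subset\Tdb$, there are
finitely many successors $(a,n)$, and a partition of $\Omega_a$ into sets
$\Omega_{(a,n)}$, such that
\begin{equation}\label{da}
d_a=\alpha(a)\sum_n1_{\Omega_{(a,n)}}y_{(a,n)}\quad\text{satisfies}\quad
\|\cM d_a-\theta(a)d_a\|_{L_2(X)}\le\eta_a.
\end{equation}

Suppose first that $\theta(a)=0$. We have
$\|im(im+A)^{-1}y\|\le M|m|\rho(y)$. Therefore
$\cM(g\,y_{(a,n)})\to0$ along $\cU$ for every trigonometric polynomial
$g$, and so for every $g\in L_2(\Tdb)$. Thus a single successor will do,
with $\Omega_{(a,n)}=\Omega_a$.

Suppose now that $\theta(a)=1$. By Mazur's theorem there is a convex
combination $\bar y=\sum_n\lambda_ny_{(a,n)}$ with
$4(1+\kappa)\|\bar y\|\le\eta_a/2$. Split $\Tdb$ into arcs $J_n$ of
measure $\lambda_n$. For an integer $N$, let
$$\Omega_{(a,n)}=\{t\in\Omega_a:Nt\in J_n\},\qquad
g_n=1_{\Omega_{(a,n)}}-\lambda_n1_{\Omega_a}.$$
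Then $d_a=\alpha(a)\big(1_{\Omega_a}\bar y+\sum_ng_ny_{(a,n)}\big)$, and
each $g_n$ tends weakly to $0$ in $L_2(\Tdb)$ as $N\to\infty$. For
$y\in D(A)$,
$$\|(I-\cM)(gy)\|_{L_2(X)}\le M\|Ay\|\sum_m\frac{|\hat g(m)|}{1+|m|}.$$
So the operator $g\mapsto(I-\cM)(gy)$ sends weakly null sequences to norm
null sequences. By density this is true for every $y\in X$. Hence
(\ref{da}) holds for large $N$, and the claim is proved.

Apply the claim repeatedly, starting from $\Omega_\emptyset=\Tdb$. By
K\"onig's lemma we obtain a finite tree, and the sets $\Omega_b$ attached
to its terminal nodes partition $\Tdb$. On $\Omega_b$, the functions
$\sum_ad_a$ and $\sum_a\theta(a)d_a$ are equal to the two sums in
(\ref{pred}). Thus
\begin{align*}
C-\eta&\le\Big\|\sum_a\theta(a)d_a\Big\|_{L_2(X)}
\le\Big\|\cM\sum_ad_a\Big\|_{L_2(X)}+\eta\\
&\le\kappa(1+\eta)+\eta.
\end{align*}
For small $\eta$ this contradicts $C>\kappa$.
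\end{proof}

This completes the proof of Theorem \ref{single}.
\end{proof}

{\it Remark.} The space of Gowers and Maurey \cite{GM} has a Schauder
basis and contains no unconditional basic sequence. By Theorem
\ref{KL}(iii) it carries unbounded generators of bounded analytic
semigroups. By Theorem \ref{single}, none of them satisfies (MR). More
generally, on a hereditarily indecomposable space, a generator satisfies
(MR) if and only if it is bounded.

\end{document}
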